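\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\miss}{\mathrm{miss}}

\title{Online Steiner Forest\\ with a Sample and with Graphical Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm that sees a random $p$-fraction of its input in advance can often beat worst-case lower bounds. Tight bounds in this $p$-sample model are known for Steiner Tree, Facility Location and Set Cover. For Steiner Forest, known techniques give only $O(\min\{1/p,\log n\})$, because a sample does not reveal which terminals the optimum joins.

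\smallskip
We show that the optimal competitive ratio of online Steiner Forest with a $p$-sample is $\Theta(\log(1/p))$. It follows that the optimal ratio is $\Theta(1+\Delta)$ when the pairs come from a Markov Random Field of weighted degree $\Delta$, and that one sample from the field suffices. Both results extend to multicommodity rent-or-buy. The bounds are information-theoretic: our algorithm does not run in polynomial time.

\smallskip
The proof builds on the approach of Gao, Gergatsouli, Patton and Singla, who exchange sampled and real inputs and pay only the logarithm of the resulting distortion. We apply this approach to optimal forests, after decomposing each forest into well-separated, nearly straight paths.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Steiner Forest is a basic problem of online network design. Pairs of points of a known metric arrive one at a time, and the algorithm must connect each pair on arrival by buying edges that it can never return. Its cost is compared with that of the cheapest forest connecting all the pairs. For $n$ adversarial pairs the optimal competitive ratio is $\Theta(\log n)$ \cite{IW91,AAB96,BC97}. For independent draws from a known distribution it is $O(1)$ \cite{GGLS08}.

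Two models lie between these extremes. In the \emph{$p$-sample model}, an adversary chooses the input, but a random $p$-fraction is shown in advance \cite{KPSSV19,KNR20,AFGS22}. In the \emph{Markov Random Field (MRF) model}, the requests are random and correlated, and a parameter $\Delta$ bounds the influence of the other requests on any one of them \cite{CO21}. Steiner Tree, where all pairs share a root, is well understood in both. Argue, Frieze, Gupta and Seiler \cite{AFGS22} proved the ratio $\Theta(\log(1/p))$. Gao, Gergatsouli, Patton and Singla \cite{GGPS25} reduced the MRF model to the $p$-sample model and deduced the ratio $\Theta(\Delta)$. Recently Hebbar, Kumar, Levin, Naor and Panigrahi \cite{HKLNP26} gave tight $p$-sample bounds for Set Cover and Facility Location.

\paragraph{From trees to forests.}
None of these works covers Steiner Forest. In the tree problem every sampled terminal has to reach the root, so the algorithm can safely buy a tree on the sample. In the forest problem the sample is ambiguous. Compare $1/p$ unit-length pairs laid end to end with $1/p$ copies of a single unit-length pair. Each typically contributes about one pair to the sample, yet the first needs a long path and the second needs one edge. A sample can therefore suggest routes of total length about $\opt/p$, most of which are decoys.

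The best bounds we are aware of are $O(\log n)$, which ignores the sample, and $O(1/p)$, which follows from strict cost shares as in \cite{GGLS08}. For MRFs the latter becomes $e^{O(\Delta)}$. This leaves an exponential gap:
\begin{quote}
Does a sample help as much for Steiner Forest as it does for Steiner Tree?
\end{quote}
We show that it does.

\subsection{Our Results and High-Level Techniques}

\paragraph{Steiner Forest with a Sample.}
Our main result determines the ratio up to a constant factor.

\begin{theorem}[Informal Theorems \ref{thm:main} and \ref{thm:lower}]
For $p\le 1/2$, the optimal competitive ratio of online Steiner Forest in the $p$-sample model is $\Theta(\log(1/p))$.
\end{theorem}

The upper bound allows correlated sampling, provided each pair is sampled with conditional probability at least $p$. It uses the minimax theorem, and we leave open whether a polynomial-time algorithm can match it.

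Our starting point is the idea behind \cite{GGPS25}. Exchanging a real request with a sampled one distorts probabilities by a bounded factor, and a good algorithm should pay only the logarithm of that factor. They achieve this by separating a bounded \emph{core}, which spans logarithmically many geometric levels, from a rare \emph{tail}. Their minimization result takes a $p$-sample algorithm as given, so for forests that algorithm has to be built. We build it by applying the same idea to the optimal solution.

By minimax, we may assume that the optimal forest has a known distribution, and we draw independent \emph{ghost} forests from it. At each location and distance scale, we route along the first ghost that passes nearby. We pay extra only at scales where this ghost changes. Roughly, a change occurs each time the probability of a ghost passing nearby halves. In the core, this probability stays above $\mathrm{poly}(p)$, which allows $O(\log(1/p))$ changes. The tail is negligible, because the sample confines the relevant part of the optimum to a region of size $\mathrm{poly}(1/p)\cdot\opt$.

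Two obstacles remain. First, a forest may fold back on itself, so nearby points need not be nearby in the forest. We replace every forest by a \emph{skeleton} of separated, nearly straight paths. Second, short paths become usable only at small scales, so the probabilities above are not monotone in the scale. We charge this effect to the short paths by exchanging the roles of the real and ghost forests.

\paragraph{Graphical Dependencies.}
The two-copy exchange of \cite{GGPS25} then gives a tight bound under correlations.

\begin{theorem}[Informal Theorems \ref{thm:mrf} and \ref{thm:lower}]
When the pairs come from an MRF of weighted degree $\Delta$, the optimal competitive ratio of online Steiner Forest is $\Theta(1+\Delta)$. The upper bound needs only one sample from the MRF.
\end{theorem}

Corollary \ref{cor:rob} extends both upper bounds to multicommodity rent-or-buy.

\subsection{Further Related Work}

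\paragraph{Online network design.}
Our use of one net per scale follows Berman and Coulston \cite{BC97}. Umboh \cite{Umb15} gave $O(\log n)$-competitive algorithms for several extensions, including rent-or-buy. Azar, Panigrahi and Touitou \cite{APT22} study Steiner Forest with predictions, where the error is measured by matching predicted requests to real ones. A small sample does not give small error in that sense.

\paragraph{Samples and correlations.}
The exchange in Fact \ref{fact:swap} is a standard leave-one-out argument, as in \cite{KKT95,GKPR07}. Pairing sampled and real requests goes back to the Game of Googol \cite{CCES20}. Bounds linear in $\Delta$ were first obtained by Livanos, Patton and Singla \cite{LPS24}, for single-item prophet inequalities and single-buyer revenue. Kesselheim, Molinaro, Patton and Singla \cite{KMPS26} also design online algorithms from minimax and the distribution of the hindsight optimum.

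\paragraph{Geometric tools.}
Choosing the first nearby object in a random order, and summing logarithms of ratios over scales, is familiar from \cite{CKR01,FRT03}. Our skeletons are inspired by multiscale decompositions of curves \cite{Jon90,DS91}, but we use no result from that literature.

\section{Preliminaries on Samples and Steiner Forests}

Let $(X,d)$ be a finite metric known to the algorithm. An edge costs its length, and $c(F)$ is the total length of an edge set $F$. The input is a list $V$ of pairs $(s_i,s_i')$, $i\in[n]$, possibly with repetitions. We write $\opt(V)$ for the cost of the cheapest forest connecting every pair, and $d_F$ for the distance after contracting $F$. Balls $B(x,r)$ are closed, and $\log$ has base two.

\begin{definition}[$p$-sample model]
A random set $S\subseteq[n]$ is a \emph{$p$-sample} if $\Pr[i\in S\mid S\setminus\{i\}]\ge p$ for every $i$. The algorithm knows $p$ and first sees the pairs in $S$. The remaining pairs then arrive in an order that may depend on anything except the algorithm's coins. The algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\cdot\opt(V)$.
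\end{definition}

The usual model, with independent sampling at rate $p$, is a special case. There, for $p\le1/2$, the expected optimum of the unsampled pairs is at least $\opt(V)/2$, so the choice of benchmark does not matter. The restriction of a $p$-sample to a fixed subset of $[n]$ is again a $p$-sample.

\begin{fact}[Exchange]\label{fact:swap}
If $S$ is a $p$-sample and $\phi_1,\dots,\phi_n$ are nonnegative set functions, then
\[
\E\sum_{i\notin S}\phi_i(S)\le\frac1p\,\E\sum_{i\in S}\phi_i(S\setminus\{i\}).
\]
\end{fact}
\begin{proof}
For $i\notin U$ we have $\Pr[S=U]\le\Pr[S\setminus\{i\}=U]\le\Pr[S=U\cup\{i\}]/p$.
\end{proof}

Our upper bounds use one published result on Steiner forests.

\begin{fact}[Strict cost shares \cite{FKLS10}; see also \cite{GKPR07}]\label{fact:strict}
There are an absolute constant $\beta$ and a deterministic algorithm $\mathcal A$ such that, for every list $S$ of pairs, $\mathcal A(S)$ connects all pairs of $S$, costs at most $2\,\opt(S)$, and satisfies
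\[
\sum_{i\in S}d_{\mathcal A(S\setminus\{i\})}(s_i,s_i')\le\beta\,\opt(S).
\]
\end{fact}

\section{Online Steiner Forest with a Sample}

Section \ref{sec:model} defines an intermediate problem in which the algorithm receives hints about the location of the optimum. Section \ref{sec:main} derives the main theorem from two lemmas about hints, which we prove in Sections \ref{sec:alg} and \ref{sec:hints}.

\subsection{Model: Skeletons, Nodes and Hints}\label{sec:model}

\begin{definition}[Thread]
A \emph{thread} is a nonempty set $T\subseteq X$ with a length $\ell_T\in\{2^j:j\in\mathbb Z\}$ and a map $\tau:T\to[0,\ell_T]$ such that
\[
d(x,y)\le|\tau(x)-\tau(y)|\le4\,d(x,y)\qquad\text{for all }x,y\in T.
\]
\end{definition}

The following lemma is proved in Appendix \ref{app:skeleton}. We fix one skeleton for each forest.

\begin{lemma}[Skeleton]\label{lem:skeleton}
Every forest $F$ has a family of threads, called its \emph{skeleton}, such that:
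\begin{enumerate}
\item[(a)] $\sum_T\ell_T\le8\,c(F)$.
\item[(b)] Distinct threads satisfy $d(T,T')>\min\{\ell_T,\ell_{T'}\}$.
\item[(c)] If $v$ lies in a component of $F$ of $d$-diameter at least $2^j$, then some thread has $\ell_T\ge2^j$ and $d(v,T)\le3\cdot2^j$.
\end{enumerate}
\end{lemma}

A \emph{position} $z$ is a thread $T$ of the skeleton together with a number in $[0,\ell_T]$. Positions carry Lebesgue measure, written $|\cdot|$, of total mass at most $8c(F)$. Let $x(z)$ be a point of $T$ whose parameter is closest to $z$, and let $g(z)=|z-\tau(x(z))|$. The \emph{level-$j$ intervals} of $T$ are the dyadic subintervals of $[0,\ell_T]$ of length $2^{j-5}$.

\paragraph{Nodes.}
Pairs at distance zero are ignored. The \emph{class} of a pair $(s,s')$ is $\lceil\log d(s,s')\rceil$. Fix an integer $j_0$ such that $2^{j_0}$ is smaller than every positive distance. An arrival sequence $R$ defines sets $N_j$, $j\ge j_0$, which start empty. When a pair of class $k$ arrives, we take each endpoint $u$ in turn and each $j_0\le j\le k$, and add $u$ to $N_j$ if $d(u,N_j)>2^j$. We then call $(u,j)$ a \emph{node} of \emph{scale} $j$ and \emph{weight} $2^j$.

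Suppose $F$ connects a pair of class at least $j$ with endpoint $u$. By Lemma \ref{lem:skeleton}(c), some thread has length at least $2^{j-5}$ and contains a point within $3\cdot2^{j-5}$ of $u$. Fix such a thread $T(u,j)$ and such a point, depending only on $u,j,F$. Let $J(u,j)$ be a level-$j$ interval containing the parameter of that point. Then
\begin{equation}\label{eq:near}
d(x(z),u)\le2^{j-4}+3\cdot2^{j-5}\le2^{j-2}\qquad\text{for all }z\in J(u,j).
\end{equation}
In particular, distinct nodes of the same scale have distinct intervals.

\begin{definition}[Hints]
A \emph{hint} is a pair $(y,a)$ with $y\in X$ and an integer $a\ge j_0$. A finite set $H$ of hints has weight $W(H)=\sum_{(y,a)\in H}2^a$. For a position $z$, let
\[
h(z)=\min\big\{a:\ (y,a)\in H,\ d(x(z),y)\le2^{a-2},\ g(z)\le2^a\big\},
\]
with $h(z)=\infty$ if there is no such hint. A node $(u,j)$ is \emph{good} if $\ell_{T(u,j)}\ge2^{j+16}$ and its \emph{witness set}
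\[
Z(u,j)=\{z\in J(u,j):h(z)\le j\}
\]
has at least a quarter of the measure of $J(u,j)$. Let $\miss(R,F,H)$ be the total weight of the nodes that are not good.
\end{definition}

\subsection{Main Result and Proof Overview}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $p\in(0,1/2]$, there is an $O(\log(1/p))$-competitive randomized algorithm for online Steiner Forest in the $p$-sample model.
\end{theorem}

The first lemma says that hints may be much heavier than the optimum, since their excess weight costs only a logarithm. The second says that a sample provides such hints.

\begin{lemma}[Using hints]\label{lem:use}
For every set $H$ of hints and every $\Gamma\ge2$, there is a randomized online algorithm with the following guarantee. For every sequence $R$ and every forest $F$ connecting its pairs, the expected cost on $R$ is
\[
O\big(c(F)\log\Gamma+W(H)/\Gamma+\miss(R,F,H)\big).
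\]
The algorithm is not given $F$.
\end{lemma}

\begin{lemma}[Finding hints]\label{lem:find}
Let $F$ be a fixed forest connecting the pairs of $V$, let $S$ be a $p$-sample, and let $\lambda\ge1$ be an integer with $2^\lambda\ge1/p$. Let $H(S)$ contain $(y,a)$ whenever $y$ is an endpoint of a pair in $S$ of class $k$ and $j_0\le a\le k+\lambda$. Then, for any order $R$ of the unsampled pairs,
\[
W(H(S))\le2^{\lambda+3}\sum_{i\in S}d(s_i,s_i')\qquad\text{and}\qquad\E\,\miss(R,F,H(S))=O(\lambda\,c(F)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Split $S$ into $S_1$ and $S_2$ using independent fair coins. Then $S_1$ is a $(p/2)$-sample. Conditioned on $S_1$, the set $S_2$ is a $(p/2)$-sample of $[n]\setminus S_1$.

Buy $F_0=\mathcal A(S_1)$, at cost at most $2\,\opt(V)$. Facts \ref{fact:swap} and \ref{fact:strict} give
\begin{equation}\label{eq:sum}
\E\sum_{i\notin S_1}d_{F_0}(s_i,s_i')\le\frac{2\beta}{p}\,\opt(V).
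\end{equation}
From now on work in the metric $d_{F_0}$, identifying points at distance zero. Set $\lambda=\lceil\log(2/p)\rceil$ and $\Gamma=4^\lambda$, and run the algorithm of Lemma \ref{lem:use} with hints $H(S_2)$.

For the analysis, let $F$ be an optimal forest in this metric for all pairs outside $S_1$. It is determined by $S_1$ and costs at most $\opt(V)$. By Lemma \ref{lem:find}, the expected value of $\miss$ is $O(\lambda\,\opt(V))$. By Lemma \ref{lem:find} and \eqref{eq:sum}, $\E\,W(H(S_2))/\Gamma=O(\opt(V))$. The total expected cost is therefore $O(\lambda\,\opt(V))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:use}}\label{sec:alg}

A repeated pair creates no node and can be ignored. So there are finitely many instances $(R,F)$ and finitely many deterministic algorithms. Apply the minimax theorem to the game whose payoff is the algorithm's cost minus a sufficiently large absolute constant times the claimed bound. It then suffices to prove the bound in expectation when $(R,F)$ is drawn from a distribution known to the algorithm. We call $F$ the \emph{real} forest.

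\subsubsection{Routing along Ghost Forests}

The algorithm draws independent \emph{ghosts} $F_1,F_2,\dots$, each distributed as $F$. For a point $x$ and integers $a<b$, say that a forest has property $A(x,a,b)$ if its skeleton has a thread of length at least $2^b$ within distance $2^a$ of $x$. By Lemma \ref{lem:skeleton}(b), this thread is unique.

A \emph{test} consists of an \emph{inner} and an \emph{outer} property of this form, where the inner one implies the outer one. The test is \emph{settled} if some ghost has the outer property, and the first such ghost also has the inner property. Its \emph{winner} is that ghost together with the relevant thread. We will use the following observation.
\begin{quote}
$(*)$ Suppose two tests are settled, and every thread witnessing the inner property of either test witnesses the outer property of the other. Then the tests have the same winner.
\end{quote}
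Indeed, neither winning ghost can come before the other, and the thread is unique.

The test of a node $(u,j)$ has inner property $A(u,j,j+8)$ and outer property $A(u,j+4,j+6)$. The node is \emph{stable} if its test is settled. When a pair $(s,s')$ of class $k$ arrives, the algorithm does the following.

\begin{enumerate}
\item Update the sets $N_j$. For each new stable node $(u,j)$ with winning thread $T$, buy its \emph{arc}. This is the path through the points of $T$, in the order given by $\tau$, from the first to the last point of $T\cap B(u,2^{j+4})$. It costs at most $2^{j+7}$.
\item Give each new node $(u,j)$ an \emph{anchor}. For a stable node this is a point of its winning thread within $2^j$ of $u$. For an unstable node it is $u$.
\item For $j_0\le j\le k$, choose $u_j,u_j'\in N_j$ within $2^j$ of $s,s'$ respectively. Declare consecutive nodes in the chain
\[
(u_{j_0},j_0),\dots,(u_k,k),(u_k',k),\dots,(u_{j_0}',j_0)
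\]
to be \emph{linked}. For each link in turn, buy the edge between the two anchors unless they are already connected.
\end{enumerate}
By the choice of $j_0$, the anchors at the ends of the chain are $s$ and $s'$. So the solution is feasible.

\begin{claim}\label{cl:links}
The edges bought in Step 3 cost at most $12$ times the total weight of the unstable nodes.
\end{claim}
\begin{proof}
Linked nodes have scales differing by at most one. If the smaller scale is $j$, they are within $3\cdot2^j$ of each other, and their anchors are within $6\cdot2^j$.

Suppose stable nodes $(u,j)$ and $(u',j')$, with $j\le j'$, are linked to each other or to a common node. Then $j'\le j+2$ and $d(u,u')\le9\cdot2^j$. Hence $(*)$ applies and they have the same winner. Both anchors lie in $B(u,2^{j+4})$, so the arc of $(u,j)$ connects them.

It follows that no link between two stable nodes is bought. Also, each unstable node has at most one bought link to a stable node. The bought links between unstable nodes form a forest, so they can be assigned to distinct endpoints. Each unstable node of scale $j$ thus pays for at most two edges, each of cost at most $6\cdot2^j$.
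\end{proof}

\subsubsection{Reducing the Cost to the Number of Changes}

We now introduce tests used only in the analysis. Let $z$ be a position on a real thread $T$. Its test at scale $j$ has inner property $A(x(z),j-1,j+8)$ and outer property $A(x(z),j+5,j+6)$. Call $z$ \emph{calm at $j$} if this test is settled. The \emph{range} of $z$ is the set of integers $j$ with
\[
h(z)\le j\le\log\ell_T-16.
\]
Let $I(z)$ count the scales in this range at which $z$ is not calm. By $(*)$, consecutive calm scales have the same winner. So $z$ has at most $1+I(z)$ different winners in its range.

\begin{claim}\label{cl:cost}
The algorithm's cost is $O\big(\miss(R,F,H)+\int(1+I(z))\,dz\big)$.
\end{claim}
\begin{proof}
If $(u,j)$ is good, then $|Z(u,j)|\ge2^{j-7}$, and $j$ is in the range of every $z\in Z(u,j)$. Suppose one such $z$ is calm at $j$. By \eqref{eq:near}, the inner property of $z$ implies that of the node, and the outer property of the node implies that of $z$. So the node is stable and has the same winner as $z$.

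Call a good node \emph{typical} if at least half of its witness set is calm at its scale. Witness sets of nodes of the same scale are disjoint up to measure zero. Hence the good nodes that are not typical have total weight at most $2^8\int I(z)\,dz$. Every unstable node is non-typical. By Claim \ref{cl:links}, all links and all arcs of non-typical nodes therefore cost $O(\miss+\int I(z)\,dz)$.

It remains to bound the union of the arcs of typical nodes. Fix a ghost thread $T'$ and consider the typical nodes that it wins. Scan them in order of decreasing scale, and select $(u,j)$ if $B(u,2^{j+4})$ is disjoint from the balls selected before. Each scanned ball lies in $B(u,3\cdot2^{j+4})$ for some selected $(u,j)$. The first and last points of $T'$ in this larger ball have parameters differing by $O(2^j)$. So the arcs on $T'$ cost, in total, $O(1)$ times the weight of the selected nodes.

By \eqref{eq:near}, the selected nodes have disjoint witness sets. Each witness set contains measure at least $2^{j-8}$ of positions that have $T'$ as a winner in their range. The cost on $T'$ is thus at most a constant times the measure of all such positions. Summing over $T'$ counts each position at most $1+I(z)$ times.
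\end{proof}

\subsubsection{Bounding the Number of Changes}

Write $\Pr[A(x,a,b)]$ for the probability that a ghost has this property. The real forest has the same distribution, which gives the following bound.

\begin{claim}\label{cl:real}
Fix $y\in X$, integers $a<b$, and $\gamma\ge0$. Consider the positions $z$ on real threads of length at least $2^b$ with $d(x(z),y)\le2^a$ and $g(z)\le\gamma$. Their expected measure is at most $(8\cdot2^a+2\gamma)\Pr[A(y,a,b)]$.
\end{claim}
\begin{proof}
Such positions exist only if $F$ has property $A(y,a,b)$, and then they all lie on one thread. The points of that thread in $B(y,2^a)$ have parameters in an interval of length $8\cdot2^a$. The positions lie within $\gamma$ of this interval.
\end{proof}

\begin{claim}\label{cl:changes}
$\E\int I(z)\,dz=O\big(\E[c(F)]\log\Gamma+W(H)/\Gamma\big)$.
\end{claim}
\begin{proof}
Let $Q_j(x)=\Pr[A(x,j-1,j+8)]$. Call a thread \emph{$j$-short} if its length lies in $[2^{j+6},2^{j+16})$. Let $\sigma_j(x)$ be the probability that a ghost has a $j$-short thread within $2^{j+5}$ of $x$. Splitting by the length of the thread gives
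\[
\Pr[A(x,j+5,j+6)]\le Q_{j+8}(x)+\sigma_j(x).
\]

Condition on the real instance, fix a position $z$, and write $x=x(z)$. For $j$ in the range of $z$, both $Q_j(x)$ and $Q_{j+8}(x)$ are positive, because the real forest has these properties. The ghosts are independent of the real instance, so
\begin{align*}
\Pr[z\text{ is not calm at }j]
&=1-\frac{Q_j(x)}{\Pr[A(x,j+5,j+6)]}\\
&\le\ln\frac{Q_{j+8}(x)+\sigma_j(x)}{Q_j(x)}
\ \le\ \ln\frac{Q_{j+8}(x)}{Q_j(x)}+\frac{\sigma_j(x)}{Q_{j+8}(x)}.
\end{align*}
Sum over the range. The logarithms telescope, and every $Q_j$ is at most one. Using $\ln(1/q)\le\ln\Gamma+1/(\Gamma q)$, we obtain
\begin{equation}\label{eq:three}
\E[I(z)\mid R,F]\le\underbrace{8\ln\Gamma}_{\text{core}}
+\underbrace{\frac1\Gamma\sum_{j\le h(z)+7}\frac1{Q_j(x)}}_{\text{tail}}
+\underbrace{\sum_j\frac{\sigma_j(x)}{Q_{j+8}(x)}}_{\text{short threads}},
\end{equation}
where both sums run over the range of $z$. We integrate each term over $z$ and take expectations. The core contributes $O(\E[c(F)]\log\Gamma)$.

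\paragraph{Bounding the tail.}
Fix a hint $(y,a)$ and a scale $j\in[a,a+7]$. Consider the positions $z$ that have $j$ in their range and for which this hint attains $h(z)$. They satisfy $d(x(z),y)\le2^{a-2}$ and $g(z)\le2^a$, and lie on threads of length at least $2^{j+8}$. By the triangle inequality,
\[
Q_j(x(z))\ge\Pr[A(y,a-2,j+8)].
\]
By Claim \ref{cl:real}, the expected integral of $1/Q_j(x(z))$ over these positions is $O(2^a)$. Summing over hints and over the eight scales, the tail contributes $O(W(H)/\Gamma)$.

\paragraph{Bounding the short threads.}
Write $\sigma_j$ as an expectation over one ghost, and exchange the order of expectations so that the ghost is fixed and the real forest is random. Fix a $j$-short thread $T'$ of the ghost. Cut $[0,\ell_{T'}]$ into at most $2^{10}$ pieces of length $2^{j+5}$, and pick one point of $T'$ from each piece that contains one. Every $x$ within $2^{j+5}$ of $T'$ is within $2^{j+6}$ of a picked point $y$. For such $x$,
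\[
Q_{j+8}(x)=\Pr[A(x,j+7,j+16)]\ge\Pr[A(y,j+6,j+16)].
\]
Positions with $j$ in their range have $g(z)\le2^j$ and lie on threads of length at least $2^{j+16}$. By Claim \ref{cl:real}, the expected integral of $1/Q_{j+8}(x(z))$ over those near $y$ is $O(2^j)$. Hence $T'$ contributes $O(\ell_{T'})$ at scale $j$. A thread is $j$-short for ten values of $j$. By Lemma \ref{lem:skeleton}(a), the last term of \eqref{eq:three} contributes $O(\E[c(F)])$.
\end{proof}

Claims \ref{cl:cost} and \ref{cl:changes} prove Lemma \ref{lem:use}.\qed

\subsection{Proof of Lemma \ref{lem:find}}\label{sec:hints}

A pair of class $k$ has $2^k<2d(s,s')$, and it contributes hints of weight at most $2\cdot2^{k+\lambda+1}$. This proves the bound on $W$. To bound $\miss$, we separate three kinds of nodes. Write $h_U$ for the function $h$ defined by the hints $H(U)$.

\paragraph{Nodes near the scale of their thread.}
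Call $(u,j)$ \emph{low} if $j\le\log\ell_{T(u,j)}-16-\lambda$. A thread $T$ receives nodes only at scales $j\le\log\ell_T+5$. At each scale their intervals are distinct, so their weight is at most $32\ell_T$. The nodes that are not low therefore have total weight $O(\lambda\,c(F))$.

\paragraph{Surprising nodes.}
Let $u$ be an endpoint of any pair $i$ of $V$, and let $j\ge j_0$ be at most the class of $i$. Suppose $(u,j)$ is low, and let $J^+(u,j)$ be the level-$(j+\lambda)$ interval containing $J(u,j)$. Every $z\in J^+(u,j)$ has $g(z)\le2^{j+\lambda-5}$ and
\[
d(x(z),u)\le2^{j+\lambda-4}+3\cdot2^{j-5}\le2^{j+\lambda-2}.
\]
Consequently,
\begin{equation}\label{eq:covers}
i\in U\quad\Longrightarrow\quad h_U(z)\le j+\lambda\ \text{ for all }z\in J^+(u,j).
\end{equation}

Call $(u,j)$ \emph{surprising for $U$} if $h_U>j+\lambda$ on more than half of $J^+(u,j)$. Let $\phi_i(U)$ be the sum of $2^j$ over the surprising $(u,j)$ that arise in this way from pair $i$. If there is one, take one of largest scale $j$, and set
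\[
Y_i(U)=\{z\in J^+(u,j):h_U(z)>j+\lambda\}.
\]
Otherwise set $Y_i(U)=\varnothing$. In the first case $\phi_i(U)\le4\cdot2^j$ and $|Y_i(U)|\ge2^{j+\lambda-6}$. So in both cases $\phi_i(U)\le2^{8-\lambda}|Y_i(U)|$.

If $i\in S$ and $z\in Y_i(S\setminus\{i\})$, then \eqref{eq:covers} gives $h_S(z)<h_{S\setminus\{i\}}(z)$. For a fixed $z$ this can hold for only one $i$, since $h_S(z)$ is a minimum over the pairs of $S$. The sets $Y_i(S\setminus\{i\})$, $i\in S$, are therefore disjoint. By Fact \ref{fact:swap}, the expected weight of the nodes of $R$ that are surprising for $S$ is at most
\[
\E\sum_{i\notin S}\phi_i(S)\le\frac{2^{8-\lambda}}{p}\,\E\sum_{i\in S}|Y_i(S\setminus\{i\})|\le2^8\cdot8\,c(F).
\]

\paragraph{The remaining nodes.}
Fix $S$ and a thread $T$. Let $C_j$ be the indicator of $\{h_S\le j\}$ on $[0,\ell_T]$. Let $\Pi_j$ be the operator that averages over level-$j$ intervals, and put $f_j=\Pi_jC_j$. A low node $(u,j)$ on $T$ that is neither good nor surprising has $f_j<1/4$ and $f_{j+\lambda}\ge1/2$ on $J(u,j)$. The total weight of such nodes is thus at most
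\[
32\cdot16\sum_j\|f_{j+\lambda}-f_j\|^2,
\]
where the norm is that of $L^2[0,\ell_T]$ and $j_0\le j\le\log\ell_T-16-\lambda$.

Since $f_{j+\lambda}$ is constant on level-$(j+\lambda)$ intervals,
\[
\langle f_{j+\lambda},f_j\rangle=\langle f_{j+\lambda},C_j\rangle
\qquad\text{and}\qquad
\|f_{j+\lambda}\|^2=\langle f_{j+\lambda},C_{j+\lambda}\rangle.
\]
Using $0\le f_{j+\lambda}\le1$ and $C_j\le C_{j+\lambda}$, we get
\[
\|f_{j+\lambda}-f_j\|^2\le\|f_j\|^2-\|f_{j+\lambda}\|^2+2\int(C_{j+\lambda}-C_j).
\]
The right side telescopes, and its sum over $j$ is at most $3\lambda\ell_T$. Summing over threads gives $O(\lambda\,c(F))$. This completes the proof.\qed

\section{Markov Random Fields and Rent-or-Buy}

\begin{definition}[$\Delta$-MRF model]
Each coordinate $i\in[n]$ has a finite set of types, and each type specifies a pair. The type vector has distribution
\[
\mu(\omega)\propto\exp\Big(\sum_i\psi_i(\omega_i)+\sum_{e\in E}\psi_e(\omega_e)\Big)
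\]
for some hypergraph $E$ on $[n]$, where $|\sum_{e\ni i}\psi_e(\omega_e)|\le\Delta$ for all $i$ and $\omega$. The algorithm is given $\Delta$ and one sample $\omega'\sim\mu$. The pairs of an independent $\omega\sim\mu$ then arrive with their indices. The benchmark is $\E\,\opt(\omega)$.
\end{definition}

\begin{theorem}\label{thm:mrf}
There is an $O(1+\Delta)$-competitive algorithm for online Steiner Forest in the $\Delta$-MRF model.
\end{theorem}

The reduction is that of \cite{GGPS25}. Theorem \ref{thm:main} already allows correlated samples, so their monotonicity step is not needed.

\begin{proof}
Choose a uniformly random $S\subseteq[n]$. Set $(V_i,V_i')=(\omega_i',\omega_i)$ for $i\in S$, and $(V_i,V_i')=(\omega_i,\omega_i')$ otherwise. Given $V$ and $V'$, the set $S$ determines $\omega$ and $\omega'$, and its conditional probability is proportional to $\mu(\omega)\mu(\omega')$.

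Adding $i$ to $S$ exchanges $\omega_i$ and $\omega_i'$. The vertex potentials cancel, and the edge potentials of each vector change by at most $2\Delta$ in total. So, given $V$ and $V'$, the set $S$ is a $p$-sample for $p=1/(1+e^{4\Delta})$. The same holds for its complement.

Run Theorem \ref{thm:main} on $V$ with sample $S$, and separately on $V'$ with sample $[n]\setminus S$. Both runs use only $\omega'$ in advance, and together they serve every pair of $\omega$. Each of $\opt(V)$ and $\opt(V')$ is at most $\opt(\omega)+\opt(\omega')$. The expected cost is therefore $O(1+\Delta)\cdot\E\,\opt(\omega)$.
\end{proof}

In \emph{multicommodity rent-or-buy}, an edge can be bought for $M\ge1$ times its length, or rented for one pair at its length. The random marking of \cite{AAB96,GKPR07} applies.

\begin{corollary}\label{cor:rob}
Theorems \ref{thm:main} and \ref{thm:mrf} also hold for online multicommodity rent-or-buy.
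\end{corollary}
\begin{proof}
Mark each pair, sampled or not, independently with probability $1/M$. Run Theorem \ref{thm:main} on the marked pairs and buy the edges it selects. Let $K$ be their total length. For an unmarked pair, rent a shortest path with the bought edges contracted.

The contracted distance of an arriving pair is independent of its mark. If it is marked, the forest algorithm adds at least that much length. So the expected rent is at most $M\,\E K$, and the expected total cost is at most $2M\,\E K$.

In an optimal rent-or-buy solution, the bought edges and the edges rented by marked pairs connect all marked pairs. Their expected length is at most $1/M$ times the cost of that solution. Theorem \ref{thm:main} now gives the $p$-sample bound. The proof of Theorem \ref{thm:mrf} carries over, since the rent-or-buy optimum is monotone and subadditive.
\end{proof}

\section{Lower Bounds}

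Matching lower bounds are inherited from Steiner Tree. They also apply to rent-or-buy, by taking $M=1$.

\begin{theorem}\label{thm:lower}
Every algorithm for online Steiner Forest has competitive ratio $\Omega(\log(1/p))$ in the $p$-sample model and $\Omega(1+\Delta)$ in the $\Delta$-MRF model.
\end{theorem}
\begin{proof}
The diamond graphs of \cite{IW91} give a distribution over Steiner Tree instances with at most $n$ terminals on which every online algorithm pays $\Omega(\log n)$ times the optimum in expectation. Take $n=\lfloor1/(2p)\rfloor$ and sample independently. With probability at least $1/2$, independently of the instance, the sample is empty. This gives the first bound.

Gao et al.\ \cite{GGPS25} prove an $\Omega(\Delta)$ lower bound for Steiner Tree even when the MRF is known. This gives the second bound.
\end{proof}

\appendix
\section{Proof of the Skeleton Lemma}\label{app:skeleton}

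We first find nearly straight paths, and then trim them so that they are separated.

\paragraph{Finding the paths.}
Consider one component of $F$ with at least one edge. List its vertices $x_0,\dots,x_m$ in depth-first order, so that $L=\sum_id(x_i,x_{i+1})$ is at most twice its cost.

A \emph{path} is an increasing sequence of at least two indices. Its \emph{steps} are its consecutive pairs, and its length is the sum of their distances. A path is \emph{taut} if its length between any two of its indices $i<k$ is at most $4d(x_i,x_k)$. We define two further notions by simultaneous induction on the span of the indices:
\begin{itemize}
\item A path is \emph{valid} if it is taut and all its steps are allowed.
\item A step $(i,k)$ is \emph{allowed} if $k=i+1$, or if some valid path within $[i,k]$, other than the step itself, has length at least $2d(x_i,x_k)$.
\end{itemize}

For all $a<b$ there is a valid path from $a$ to $b$. To see this, start with $a,a+1,\dots,b$. While the current path is not taut, choose a violating pair $(i,k)$ with the fewest steps between them. There are at least two such steps, so we can split that portion into two subpaths. Both are valid by minimality, and one has length greater than $2d(x_i,x_k)$. Hence $(i,k)$ is allowed, and we replace the portion by this step. The process ends with a valid path.

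Let $D(a,b)$ be the greatest length of a valid path within $[a,b]$. By the preceding paragraph, $D(a,b)$ is at least the diameter of $\{x_a,\dots,x_b\}$.

Now recurse, starting from $[0,m]$. On an interval $[a,b]$, output a valid path $i_0<\dots<i_r$ of length $D(a,b)$. Recurse on $[a,i_0]$ and $[i_r,b]$ when they contain more than one index, and on $[i,k]$ for each step with $k>i+1$. These intervals are proper, because an allowed step $(a,b)$ with $b>a+1$ is never a longest valid path.

Each step $(i,i+1)$ is output at most once. Every other step is at most half as long as the path output for its own interval. So the total output length $L'$ satisfies $L'\le L+L'/2$. Over all components, the paths have total length at most $4c(F)$.

Let $v=x_i$, and let $2^j$ be at most the diameter of the component. Follow a chain of recursive intervals containing $i$, down to the last one with $D\ge2^j$. Its path has length at least $2^j$. Either this path contains $i$, or $i$ lies in a child interval that shares an index with the path and has $D<2^j$. In both cases,
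\begin{equation}\label{eq:path}
\text{some output path of length at least $2^j$ has a point within $2^j$ of $v$.}
\end{equation}

\paragraph{Separating the paths.}
Parametrize every output path by length, and process the integers $j$ in decreasing order. At scale $j$, repeat the following while possible. Find a point $x$, on a path $P$ of length at least $2^j$, at distance greater than $2^{j+1}$ from all threads created so far. Choose a parameter interval of $P$ of length $2^j$ that contains $x$. The points of $P$ in this interval form a new thread of length $2^j$, since $P$ is taut. Each thread contains a new point, so finitely many are created.

Every point of the new thread is within $2^j$ of $x$, and hence at distance greater than $2^j$ from all earlier threads. This proves (b). After scale $j$, all threads created so far have length at least $2^j$. Together with \eqref{eq:path}, the stopping condition then gives (c).

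Finally, no parameter of a path $P$ lies in three of the chosen intervals. Otherwise two of the corresponding threads would have points on the same side of that parameter. The interval of the farther point would then contain the nearer point, contradicting (b). So the threads have total length at most twice that of the paths, which proves (a).\qed

\end{document}
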